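\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,a4}
\newcommand{\QQ}{\mathbb Q}\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}\newcommand{\PP}{\mathbb P}
\newcommand{\Sn}{\mathcal S_n}\newcommand{\An}{\mathcal A_n}
\newcommand{\tAn}{\widetilde{\mathcal A}_n}
\newcommand{\Tr}{\operatorname{Tr}}\newcommand{\Br}{\operatorname{Br}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\fq}[1]{\langle #1\rangle}
\newcommand{\pf}[1]{\langle\!\langle #1\rangle\!\rangle}
\newtheorem{theo}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{fact}[lem]{Fact}
\newenvironment{proof}{\noindent{\slshape Proof}. --- }{\hfill$\square$\medskip}

\title{Regular $\Sn$, $\An$ and $\tAn$-extensions of $\QQ(T)$\\
with four branch points and totally real fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
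\maketitle

\begin{quote}\footnotesize
{\bfseries Summary. ---} For every $n\ge4$ we construct regular $\Sn$ and $\An$-extensions of $\QQ(T)$ with four branch points whose fibers above all real points are totally real. Four is the least possible number. We do the same for the double cover $\tAn$, outside a set of degrees of density $1/128$, where we obtain totally real fibers with five branch points.
\end{quote}

\section*{Introduction}

A \emph{realization} of a finite group is a regular Galois extension of $\QQ(T)$ with that group. We ask how many branch points a realization needs in order to have a totally real unramified fiber. Serre observed that it needs at least four, unless the group is cyclic or dihedral. D\`ebes and Fried \cite{DF} reached four for $\Sn$ with $n=4,5,6,7,10$. Hallouin and Riboulet-Deyris \cite{HR} reached it for $\Sn$ with $n\ge6$ even, using covers of type
\begin{equation}\label{type}
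\left((n-2),\,3,\,2^{\frac{n-2}2},\,2^{\frac n2}\right),
\end{equation}
which they computed for $n\le20$. For these even $n$ they deduced realizations of $\An$ with totally real fibers and five branch points. Mestre's construction \cite{Me} gives totally real fibers for $\An$ and for its non-split double cover $\tAn$ in every degree, but its number of branch points grows with $n$. Vila's realizations of $\tAn$ \cite{Vi} come from three-point covers, so they have no totally real fiber.

Call a realization \emph{everywhere real} if all its fibers above $\PP^1(\RR)$ are unramified and totally real. Call $n$ \emph{exceptional} if $n\equiv2\pmod{16}$ and $6n$ is a square in $\QQ_3$. The exceptional integers have density $1/128$, and the first is $114$.

\begin{theo}\label{main}
Let $n\ge4$.
\begin{enumerate}
\item Both $\Sn$ and $\An$ have an everywhere real realization with exactly four branch points.
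\item The group $\Sn$ has a realization with four branch points, all rational, and an interval of totally real fibers.
\item If $n$ is not exceptional, $\tAn$ has an everywhere real realization with exactly four branch points. If $n$ is exceptional, it has a realization with five branch points and an interval of totally real fibers.
\end{enumerate}
No realization of these groups with fewer than four branch points has a totally real unramified fiber.
\end{theo}

The question is thus settled for all $\Sn$ and $\An$. For $\tAn$ with $n$ exceptional, we do not decide between four and five.

The first section obtains covers with totally real fibers from Blaschke products. The second singles out two families with four branch points. The third treats $\Sn$ and $\An$, and the fourth solves the embedding problem for $\tAn$. The last two sections give the universal family of \cite{HR} in closed form for every even $n$, and some examples.

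Several tools are classical. The polynomials $\varphi_j,\psi_j$ below are those of Bernstein and Szeg\H o \cite{Sz}, and Lemma~\ref{quad} is the associated Szeg\H o quadrature. For even $n$ we pass from $\Sn$ to $\An$ by the double group trick \cite{Se3}, as in \cite{HR}. The use of inertia of odd order to make the embedding obstruction constant is due to Mestre and Serre \cite{Me,Se3}.

\section{General framework}

\subsection{The lower bound}

We recall Serre's observation (see \cite{DF} and \cite[Ch.~I, \S10]{MM}). It gives the last assertion of Theorem~\ref{main}.

\begin{lem}
A realization with at most three branch points and a totally real unramified fiber has cyclic or dihedral group.
\end{lem}
\begin{proof}
We may assume that there are three branch points. Take the base point below the totally real fiber. A loop and its complex conjugate then have the same monodromy. If all branch points are real, the simple loops around the two neighbors of the base point generate the fundamental group, and conjugation inverts them. So the group is generated by two involutions. Otherwise a loop around a non-real branch point and the conjugate loop generate, so the group is cyclic.
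\end{proof}

\subsection{Blaschke products and their quotients}

Let $\rho>0$ be rational. Let $h\in\QQ[z]$ have degree $k\in\{1,2\}$, constant term $1$, and simple zeros lying in $|z|>\sqrt\rho$. Throughout, we put
$$m=n-k,\qquad N=\lfloor n/2\rfloor,\qquad z^*=\rho/z,\qquad u=z+z^*,\qquad g(z)=z^n\frac{h(z^*)}{h(z)}.$$
Since $g(z)g(z^*)=\rho^n$, we may define elements of $\QQ(u)$ by
$$f(u)=g(z)+g(z^*),\qquad H(u)=h(z)h(z^*),\qquad w(u)=H(u)\,\frac{zg'(z)}{g(z)}.$$
The function $f$ has degree $n$, and $H,w$ are coprime polynomials of degree $k$.

Up to scaling, $g$ is a Blaschke product of degree $n$. It maps the circle $C:|z|=\sqrt\rho$, its interior and its exterior to the circle of radius $\rho^{n/2}$, its interior and its exterior. Moreover $H$ and $w$ are positive on $C$.

Let $J=\left]-2\rho^{n/2},2\rho^{n/2}\right[$. Write $t\in J$ as $\tau+\bar\tau$ with $\tau\bar\tau=\rho^n$. The solutions $z_1,\dots,z_n$ of $g(z)=\tau$ are distinct and lie on $C$. As $g(z_i^*)=\bar\tau\ne\tau$, the real numbers $u_i=z_i+z_i^*$ are distinct. Hence:

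\begin{fact}\label{real}
The fibers of $f$ above $J$ are unramified and totally real.
\end{fact}

For rational $d>0$, consider the following double cover of the $t$-line:
$$\Gamma_d:\quad t^2+ds^2=4\rho^n.$$
Over $\CC$ this conic has the coordinate $\tau=(t+s\sqrt{-d})/2$, and the normalized pullback of $f$ is $g$. The real points of $\Gamma_d$ lie above $\overline J$ and are not branch points of $g$. By continuity:

\begin{fact}\label{allreal}
The fibers of the pullback of $f$ above $\Gamma_d(\RR)$ are unramified and totally real.
\end{fact}

Finally, for $j\ge1$ define polynomials in $u$ by
$$\varphi_j=z^jh(z^*)+z^{*j}h(z),\qquad \psi_j=\frac{z^jh(z^*)-z^{*j}h(z)}{z-z^*}.$$
When $n=2N$, we have
\begin{equation}\label{pell}
f+2\rho^N=\frac{\varphi_N^2}{H},\qquad f-2\rho^N=\frac{(u^2-4\rho)\psi_N^2}{H}.
\end{equation}

\section{Study of two families of covers}

We choose $h$ so that $w$ has a single zero $u_0$. The identities below are checked by expansion.

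\medskip\noindent$\bullet$ \emph{Family I} ($n\ge4$, $m=n-1$). Take $h=1+z$ and $0<\rho<1$. Then
$$H=u+1+\rho,\qquad w=mH+1-\rho=m(u-u_0),\qquad u_0=-\frac{n+(n-2)\rho}{m}.$$
With $S=n^2-(n-2)^2\rho$, we have
\begin{equation}\label{u0}
H(u_0)=-\frac{1-\rho}{m},\qquad u_0^2-4\rho=\frac{(1-\rho)S}{m^2}.
\end{equation}

\noindent$\bullet$ \emph{Family II} ($n\ge5$, $m=n-2$). For rational $v\in\left]0,1/n\right[$, put
$$P=1-nv,\qquad R=1-(n-4)v,\qquad \kappa=1+\frac vm,\qquad b=\frac PR,\qquad \rho=\frac b\kappa,$$
and take $h=1+2z+\kappa z^2$. Its zeros are non-real, of modulus $\kappa^{-1/2}>\sqrt\rho$. Then
\begin{gather*}
H=\kappa u^2+2(1+b)u+4\rho+(1-b)^2,\\
w=mH+2(1-b)(u+1+b)=m\kappa(u-u_0)^2,\qquad u_0=-\frac{2\,(m-(m^2-2)v)}{m\kappa R}.
\end{gather*}

In both families, $\lambda=f(u_0)$ is a rational number outside $\overline J$, because $w$ is prime to $H$ and has no zero on $C$.

\begin{prop}\label{ram}
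\begin{enumerate}
\item The cover $g$ has four branch points, whose inertia generators are two $m$-cycles and two $(k+1)$-cycles. Its geometric monodromy group is $\An$ in family~II with $n$ odd, and $\Sn$ otherwise.
\item The branch points of $f$ are $\infty$, $\lambda$ and $\pm2\rho^{n/2}$. The inertia generators are an $m$-cycle, a $(k+1)$-cycle and two involutions. If $n=2N$, these involutions have type $2^N$ at $-2\rho^N$ and $2^{N-1}$ at $2\rho^N$.
\end{enumerate}
\end{prop}
\begin{proof}
The critical points of $g$ are $0$ and $\infty$, of index $m$, and the two solutions of $z+z^*=u_0$, of index $k+1$. The latter map to the two distinct roots of $\tau^2-\lambda\tau+\rho^n$. This also describes $f$ away from $\pm2\rho^{n/2}$. Above these two values, every point has index $2$ except $u=\pm2\sqrt\rho$, and $f(\pm2\sqrt\rho)=2(\pm\sqrt\rho)^n$.

The group of $g$ is transitive. In family~I it contains an $(n-1)$-cycle and a transposition, so it is $\Sn$. In family~II, a block containing a fixed point of an $(n-2)$-cycle has at most $2$ or at least $n-1$ elements. A $3$-cycle preserves no partition into pairs, so the group is primitive. By Jordan's theorem it contains $\An$, and the parity of the generators decides between $\An$ and $\Sn$.
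\end{proof}

\section{Existence of totally real $\Sn$ and $\An$-extensions}

We write $a\sim a'$ when $a/a'$ is a square. Realizations are obtained from our covers by taking Galois closures.

\subsection{The group $\Sn$}

Take family~I with $\rho=1/4$. The group of $f$ contains that of $g$, so it is $\Sn$. The four branch points of $f$ are rational, and Fact~\ref{real} gives assertion~2 of Theorem~\ref{main}. The conic $\Gamma_1$ has the rational point $(2^{1-n},0)$. By Fact~\ref{allreal} and Proposition~\ref{ram}, the pullback to $\Gamma_1\simeq\PP^1_\QQ$ gives assertion~1 for $\Sn$.

\subsection{The group $\An$ for even $n$}

Take family~I with $n=2N$. Put $m^*=(-1)^{N-1}m$ and $t_1=2(-\rho)^N$. The odd inertia generators of $f$ lie above $t_1$ and $\lambda$, so the discriminant of $\QQ(u)/\QQ(t)$ is, modulo squares, a constant times $(t-t_1)(t-\lambda)$. Over $\QQ((1/t))$, this extension becomes the product of the base field and a radical extension of odd degree $m$, whose discriminant is $m^*$ modulo squares. So the discriminant is
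$$\delta(t)=m^*(t-t_1)(t-\lambda).$$

Let $\Gamma_d'\to\Gamma_d$ be the double cover defined by $\sqrt\delta$. It is branched only at the two points above $\lambda$, so it has genus zero. The pullback of $f$ to $\Gamma'_d$ has arithmetic and geometric group $\An$. By Abhyankar's lemma, it is branched exactly at the four points above $\infty$, with $m$-cycles as inertia generators.

By \eqref{pell} and \eqref{u0}, we have $\delta(-t_1)\sim1-\rho$ for $N$ even, and $\delta(-t_1)\sim\rho S$ for $N$ odd. Put $\rho_1=n^2/(n-2)^2$. These quantities become squares under the substitution
\begin{equation}\label{rhoy}
\rho=\begin{cases}
4y^2/(1+y^2)^2&\text{if $N$ is even},\\
4\rho_1y^2/(1+y^2)^2&\text{if }N\equiv3\pmod4,\\
\rho_1y^2/(1+y^2)&\text{if }N\equiv1\pmod4.
\end{cases}
\end{equation}
Then $\Gamma'_d$ has a rational point above $(-t_1,0)$. With Fact~\ref{allreal}, we obtain:

\begin{prop}\label{even}
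Let $y\ne0$ be a small rational number and let $\rho$ be given by \eqref{rhoy}. For every rational $d>0$, the pullback of $f$ to $\Gamma'_d\simeq\PP^1_\QQ$ gives an everywhere real realization of $\An$, with four branch points and inertia of odd order.
\end{prop}

\subsection{Trace forms of the fibers}\label{traces}

Let $F\subset\RR$ be a field and let $t\in F\cap J$. Write $4\rho^n-t^2=ds^2$ with $d,s\in F$, and put $\tau=(t+s\sqrt{-d})/2$. Let $E$ be the \'etale $F$-algebra of the fiber of $f$ above $t$, with its trace form $\Tr(x^2)$. We view elements of $E$ as functions on $\{z_1,\dots,z_n\}$. Since $(g(z)-g(z^*))/(z-z^*)$ lies in $\QQ(u)$ and $\tau-\bar\tau=s\sqrt{-d}$, the function
$$\theta=\sqrt{-d}\,(z-z^*)$$
belongs to $E$. The \emph{height} of a Laurent polynomial $L(z)$ is the largest absolute value of its exponents. We denote by $[L]$ the mean of $L/H$ on $C$. The argument principle gives $[w]=n$, and $[\theta A(u)]=0$ for every polynomial $A$, by symmetry.

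\begin{lem}\label{quad}
\begin{enumerate}
\item If $L$ has height less than $n$, then $\sum_iL(z_i)/w(u_i)=[L]$.
\item For the pairing $[LL']$, the elements $\varphi_j$ and $\theta\psi_j$, of height $j$, are orthogonal to each other and to all Laurent polynomials of smaller height. We have $[\varphi_j^2]=2\rho^j$ and $[\theta^2\psi_j^2]=2d\rho^j$, except for $j=1$ in family~II, where the values are $2\rho(1+b)$ and $2d\rho(1-b)$.
\end{enumerate}
\end{lem}
\begin{proof}
The form $\omega=\frac LH\frac g{g-\tau}\frac{dz}z$ has residue $L(z_i)/w(u_i)$ at $z_i$. It is holomorphic inside $C$, because $g/H=z^n/h(z)^2$. The form $\omega-\frac LH\frac{dz}z$ is holomorphic outside $C$, including at $\infty$, because $gH=z^nh(z^*)^2$. Integrating $\omega$ around a thin annulus containing $C$ proves the first assertion.

Next, $[z^jh(z^*)L]$ is the mean of $z^jL/h(z)$. When $z^jL$ is a polynomial, this mean is its value at $0$. That value is zero if $L$ has height less than $j$. It is also zero for $L=z^jh(z^*)$, unless $j=1$ and $k=2$, when it is $b\rho$. The second assertion follows, using the symmetry $z\mapsto z^*$ and $[H]=1$.
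\end{proof}

\begin{lem}\label{theta}
In family~II, for $1\le j\le(n-1)/2$, the trace form of $E$ contains
$$\Theta_j=\fq{n,\ 2mnP,\ 2mPvd}\ \perp\ \mathop{\perp}_{i=2}^{j}\,2m\kappa\rho^i\fq{1,d},$$
a form of rank $2j+1$ and determinant $vd^j$.
\end{lem}
\begin{proof}
Let $x$ be in the span of $1$ and of the $\varphi_i,\theta\psi_i$ with $i\le j$. By Lemma~\ref{quad}, $\Tr\bigl(x^2/(u-u_0)^2\bigr)=m\kappa[x^2]$. As $1-b=4v/R$, this gives all the entries but the first two.

There remains the plane spanned by $1$ and $\varphi_1=(1+b)u+4\rho$. On it the form represents $n$, at $x=u-u_0$. The equations $[\varphi_1]=0$ and $[w]=n$ give
$$[1]=\frac{1+b}{(1-b)\bigl((1+b)^2-4\rho\bigr)},\qquad\text{where}\quad(1+b)^2-4\rho=\frac{4v(1+mv)^2}{m\kappa R^2}.$$
So this plane has determinant $[1][\varphi_1^2]\sim2m\kappa\rho R=2mP$.
\end{proof}

\subsection{The group $\An$ for odd $n$}

\begin{prop}\label{odd}
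Take family~II with $n=2N+1$, and a rational $d>0$. Suppose that $\rho$ is a norm from $\QQ(\sqrt{-d})$ and that $vd^N$ is a square. Then the pullback of $f$ to $\Gamma_d\simeq\PP^1_\QQ$ gives an everywhere real realization of $\An$, with four branch points and inertia of odd order.
\end{prop}
\begin{proof}
The first hypothesis provides rational points on $\Gamma_d$. The geometric group is $\An$, so the discriminant is a constant times a square in $\QQ(\Gamma_d)$. At a rational point above $J$ the trace form is $\Theta_N$, so this constant is $vd^N\sim1$. The rest is Fact~\ref{allreal} and Proposition~\ref{ram}.
\end{proof}

For $N$ even, the hypotheses hold with $v$ a square and $d=\rho$. For $N$ odd, take $d=v$. Write $PR\kappa=1+c_1v+c_2v^2+c_3v^3$ and $a=(c_1-1)/2$. Then
$$\rho\sim PR\kappa=(1+av)^2+v(1-rv)^2\qquad\text{for}\quad v=\frac{2r+c_2-a^2}{r^2-c_3},$$
and $0<v<1/n$ for every large rational $r$. This completes the proof of assertion~1.

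\section{Existence of totally real $\tAn$-extensions}

\subsection{The embedding problem}

We write quaternion classes $(a,a')$ additively, and put
$$e\fq{a_1,\dots,a_r}=\sum_{i<j}(a_i,a_j),\qquad\eta=(-1)^{\lfloor N/2\rfloor}.$$
Consider an \'etale algebra of degree $n$ with square discriminant. By Serre's formula \cite{Se2}, the obstruction to lifting its Galois representation from $\An$ to $\tAn$ is the invariant $e$ of its trace form.

\begin{lem}\label{lift}
Let $K/\QQ(T)$ be a realization of $\An$.
\begin{enumerate}
\item If its inertia groups have odd order, its obstruction vanishes as soon as that of one unramified rational fiber does.
\item Suppose that the obstruction vanishes. If $K$ is everywhere real, it embeds in an everywhere real realization of $\tAn$ with the same branch points. If $K$ has a rational branch point and a totally real unramified fiber, it embeds in a realization of $\tAn$ with the same branch points and an interval of totally real fibers.
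\end{enumerate}
\end{lem}
\begin{proof}
With inertia of odd order, the obstruction has no residues. So it lies in $\Br\QQ$ and equals its specializations.

If the obstruction vanishes, let $K(\sqrt\gamma)$ be a solution. It is a regular $\tAn$-extension, since no proper subgroup of $\tAn$ maps onto $\An$. The parity of the order of $\gamma$ is the same at all places above a given point. After multiplying $\gamma$ by a polynomial in $T$, we may therefore assume that the only possible new branch point is $\infty$.

If $K$ has a rational branch point, we place it at $\infty$ beforehand. On a totally real fiber of $K$, complex conjugation lies in the center of $\tAn$. Replacing $\gamma$ by $-\gamma$ if necessary makes it trivial there, hence on an interval.

If $K$ is everywhere real, this central element is constant along $\RR$, and we again make it trivial. Then $\gamma$ does not change sign at the points above $\infty$, which are real. So it has even order at these points, and $\infty$ is not a branch point.
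\end{proof}

We shall use two local-global principles. Let $a_1,\dots,a_r\in\QQ^*$, and let $\beta_1,\dots,\beta_r\in\Br\QQ$ be killed by $2$.

\begin{itemize}
\item[(A)] If the system $(a_i,x)=\beta_i$ is soluble in every completion of $\QQ$, it has a solution $x\in\QQ^*$ \cite[Ch.~III, Theorem~4]{Se1}. If all the $a_i$ are positive, the sign of $x$ can be prescribed: multiply by a negative norm from $\QQ(\sqrt{a_1},\dots,\sqrt{a_r})$.
\item[(B)] Let $\ell_1,\dots,\ell_r\in\QQ[v]$ have degree one. If the system $(a_i,\ell_i(v))=\beta_i$ is soluble in every completion, it has rational solutions arbitrarily close to any real solution.
\end{itemize}

To obtain (B), use (A) to write $\beta_i=(a_i,c_i)$, and discard the indices for which $a_i$ is a square. The variety $c_i\ell_i(v)=x_i^2-a_iy_i^2\ne0$ satisfies the Hasse principle and weak approximation, by Harpaz, Skorobogatov and Wittenberg \cite[Corollary~4.2]{HSW}. Their result rests on the theorem of Green, Tao and Ziegler. We need it only for $n\equiv3\pmod4$.

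\subsection{Even degrees}

Take family~I with $n=2N$. With $c=2^{N-1}\rho^{N(N-1)/2}$, put
$$\Delta_+=\frac{c\,(-m)^N\varphi_N(u_0)}{1-\rho},\qquad\Delta_-=c\,(-m)^{N-1}\psi_N(u_0).$$

\begin{lem}\label{witt}
The numbers $\Delta_\pm$ are positive. If the algebra $E$ of \S\ref{traces} has square discriminant, the invariant of its trace form is
$$e=(\Delta_-,-d)+(\Delta_+\Delta_-,\,md^{N-1})+(\eta,d).$$
\end{lem}
\begin{proof}
Consider the positive definite forms $q_+(A)=[A^2w]$ and $q_-(B)=[(4\rho-u^2)B^2w]$, on polynomials in $u$ with $\deg A<N$ and $\deg B<N-1$.

For a measure with monic orthogonal polynomials $p_j$, the form $\int A^2(u-u_0)$ on polynomials of degree less than $r$ has determinant $(-1)^rp_r(u_0)\prod_{j<r}\int p_j^2$. Indeed, multiplication by $u$ followed by orthogonal projection has characteristic polynomial $p_r$. By Lemma~\ref{quad}, the relevant sequences here are $1,\varphi_1,\varphi_2,\dots$ and $\psi_1,\psi_2,\dots$. Also $[w]=n$ gives $[1]=1/(1-\rho)$. Hence $\det q_\pm=\Delta_\pm$.

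Put $\Pi=\Delta_+\Delta_-$ and $d'=d^{N-1}$. Lemma~\ref{quad} gives $\Tr((A+\theta B)^2)=q_+(A)+dq_-(B)$. The trace form has determinant $1$, so it is
$$q_+\perp dq_-\perp\fq{d'\Pi}.$$

On Laurent polynomials $L=A+(z-z^*)B$ of height less than $N$, the form $[L^2w]$ is $q_+\perp-q_-$. By the residue theorem it also equals $\operatorname{Res}_0(L^2g'/g)+L(-\rho)^2$. The first summand pairs $z^i$ and $z^j$ to $0$ if $i+j>0$ and to $m$ if $i+j=0$. It is therefore the sum of $\fq m$ and $N-1$ hyperbolic planes. So $q_+\perp-q_-$ is a hyperplane in the sum of $\fq{m,1}$ and these planes. Comparing determinants, we get $q_+=q_-+\fq{m,1,-m\Pi}$ in the Witt ring.

Let $I$ be the fundamental ideal and $\pf{a,a'}=\fq{1,-a}\fq{1,-a'}$. Since $q_-\equiv\fq{\Delta_-}+(N-2)\fq1\pmod{I^2}$, we have modulo $I^3$
$$\fq{1,d}\,q_-\equiv(N-1)\fq{1,d}+\pf{\Delta_-,-d},\qquad\fq{m,-m\Pi,d'\Pi}\equiv\fq{d'}+\pf{\Pi,md'}.$$
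Thus the trace form minus $n\fq1$ is congruent to
$$\pf{\Delta_-,-d}+\pf{\Pi,md'}+\lfloor N/2\rfloor\pf{-1,d}.$$
Taking Clifford invariants proves the lemma.
\end{proof}

Set $\Delta=\Delta_+$ and $\Delta'=\Delta_-$ for $N$ odd, and exchange the two for $N$ even. The lemma becomes
\begin{equation}\label{eeven}
e=\beta+(\eta\Delta',-m^*d),\qquad\text{where}\quad\beta=(m^*,\Delta)+(\eta,-m^*).
\end{equation}
Although $\Delta$ has large degree in $\rho$, the substitution \eqref{rhoy} makes $\beta$ constant.

\begin{lem}
Under \eqref{rhoy}, the class $\beta$ equals $(2\eta,m)$ if $N$ is even, $(-1,-mn)$ if $N\equiv3\pmod4$, and $(-1,n)$ if $N\equiv1\pmod4$.
\end{lem}
\begin{proof}
We check that at each closed point of the affine $y$-line, either $\Delta$ has even order or $m^*$ is a square in the residue field.

The zero of $\rho$ has even order. So do its poles, unless $N\equiv1\pmod4$. In that case $\varphi_N(u_0)$ has degree $N$ in $\rho$, with leading coefficient $(2-n)^{N-1}/m^N$, and $\Delta$ has the even degree $N(N-1)/2+N-1$. So $\Delta$ has even order where $\rho=0$ or $\infty$.

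Suppose $\rho=1$. For $N$ even, $1-\rho$ is a square, so $\Delta$ has even order. For $N$ odd, $4m=\rho S$ is a square in the residue field.

At any other zero of $\Delta$, \eqref{pell} and \eqref{u0} give
$$S\,\psi_N(u_0)^2=4m\rho^N\quad(N\text{ odd}),\qquad m\,\varphi_N(u_0)^2=-4\rho^N(1-\rho)\quad(N\text{ even}).$$
In both cases $m^*$ is a square.

So $(m^*,\Delta)$ has no residues and lies in $\Br\QQ$. We compute it in $\QQ((y))$. There $c\sim2^{N-1}$, and at $\rho=0$ we have $\varphi_N=u^N$, $\psi_N=u^{N-1}$ and $u_0=-n/m$. Hence
\begin{equation}\label{nearzero}
\Delta\sim n,\ \ \Delta'\sim1\quad(N\text{ odd}),\qquad\quad\Delta\sim2n,\ \ \Delta'\sim2\quad(N\text{ even}).
\end{equation}
The stated values follow from $(-m,n)=(1-n,n)=0$.
\end{proof}

\begin{lem}\label{local}
Suppose that $n$ is not exceptional, and let $p$ be a prime at which $\beta\neq0$. Then $\eta\Delta'$ is a non-square in $\QQ_p$ for all $y$ in a nonempty open subset of $\QQ_p$.
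\end{lem}
\begin{proof}
If $N\not\equiv1\pmod4$, take $y\neq 0$ small. By \eqref{nearzero}, $\eta\Delta'\sim2\eta$ for $N$ even, and $\eta\Delta'\sim-1$ for $N\equiv3\pmod4$. This is an entry of the symbol $\beta$, so it is not a square.

Let $N\equiv1\pmod4$. Then $\eta\Delta'\sim\psi_N(u_0)$, the prime $p$ is $3$ modulo $4$, and $\ord_pn$ is odd. Put $\rho=a^2$ and $x=(N+(N-1)a^2)/(ma)$. In terms of Chebyshev polynomials of the second kind,
$$\psi_N(u_0)=(-a)^{N-1}\bigl(U_{N-1}(x)-aU_{N-2}(x)\bigr).$$
At $a=N/(N-1)$ we have $S=0$, $x=1$, $dx/da=(N-1)/(Nm)$ and $dS/da=-8N(N-1)$. Since $U_{j-1}(1)=j$ and $U'_{j-1}(1)=(j^3-j)/3$, the last factor vanishes there, with derivative $-2(N-1)/3$. So the polynomial $\psi_N(u_0)/S\in\QQ[\rho]$ takes the value $\rho_1^{(N-1)/2}/(12N)$ at $\rho_1$.

For $y$ large in $\QQ_p$, $\rho$ is close to $\rho_1$ and $S=n^2/(1+y^2)$ is a square. Then $\eta\Delta'\sim6n$. This is a non-square unless $p=3$ and $6n\in\QQ_3^{*2}$.

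In that last case $N\equiv5\pmod8$, as $n$ is not exceptional. Take $y$ close to $1$ in $\QQ_3$. Then $\rho/n^2\equiv-1$ and $u_0/n\equiv1\pmod3$. The polynomials $V_j=(z^j-z^{*j})/(z-z^*)$ satisfy $V_{j+1}=uV_j-\rho V_{j-1}$, so $V_j(u_0)/n^{j-1}$ is congruent to the Fibonacci number $F_j$. These numbers have period $8$ modulo $3$. Since $\psi_N=V_N+\rho V_{N-1}$, we get $\psi_N(u_0)/n^{N-1}\equiv F_5\equiv2\pmod3$, a non-square.
\end{proof}

Suppose that $n$ is not exceptional. By weak approximation, choose a small rational $y\ne0$ in the finitely many open sets of Lemma~\ref{local}. At the real place, $\beta$ is nonzero only if $\eta=-1$, and then $\eta\Delta'<0$. So $\eta\Delta'$ is a non-square wherever $\beta\ne0$, and (A) provides $d$ for which \eqref{eeven} vanishes.

If $\eta=1$, we can choose $d>0$. If $\eta=-1$, then $d>0$ automatically, because the expression in Lemma~\ref{witt} has real component $(-1,d)$. Proposition~\ref{even} and Lemma~\ref{lift} now prove assertion~3 for these $n$.

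\subsection{Odd degrees}

In family~II we have $(n,-2m)=(2,m)$ and $(P,nv)=0$, because $n=m+2$ and $P+nv=1$. Therefore
\begin{equation}\label{etheta}
e(\Theta_j)=(2,m)+(2m,-vd)+(P,-d)+\sum_{i=2}^j\Bigl((2m\kappa\rho^i,-d)+(vd^{i-1},d)\Bigr).
\end{equation}
Let $n=2N+1$. By Proposition~\ref{odd} and Lemma~\ref{lift}, it suffices to find rational $v\in\left]0,1/n\right[$ and $d>0$ with
$$vd^N\sim1,\qquad(\rho,-d)=0,\qquad e(\Theta_N)=0.$$
We shall use $\kappa\rho\sim PR$.

\medskip\noindent$\bullet$ \emph{The case $n\equiv1\pmod4$.} Take $v=r^2$. By \eqref{etheta}, the conditions become
$$(\rho,-d)=0,\qquad(\eta R,-d)=\beta,\qquad\text{where now }\beta=(2,m)+(\eta,-1).$$
They hold over $\RR$ when $d>0$, and they force $d>0$ if $\eta=-1$. They are soluble over $\QQ_p$ if $\beta$ vanishes at $p$. They are also soluble if neither $\eta R$ nor $\eta R\rho\sim\eta P\kappa$ is a square in $\QQ_p$.

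The class $\beta$ vanishes at $2$, since $m\equiv7\pmod8$ if $\eta=1$ and $m\equiv3\pmod8$ if $\eta=-1$. Suppose that it is nonzero at an odd prime $p$. Then $\ord_pm$ is odd and $p\equiv\pm3\pmod8$.

If $p\equiv3\pmod8$, then $n-4\equiv-2$ is a square modulo $p$, and we choose a unit $r$ with $\ord_pR=1$. If $p\equiv5\pmod8$, we take $r=1/p$, so that $\eta R\sim2$. In both cases $\eta R$ is a non-square. Moreover $\ord_pP$ is even, because $n\equiv2$ is a non-residue, and $\ord_p\kappa$ is odd. So $\eta P\kappa$ is a non-square.

It remains to approximate these local choices by a small rational $r$, and to apply (A).

\medskip\noindent$\bullet$ \emph{The case $n\equiv3\pmod4$.} Take $d=v$ and put $\beta=(-2,m)$. The relation $(1-x,x)=0$ gives
$$(\rho,-v)=(-n,P)+(4-n,R)+(m,\kappa).$$
When this vanishes, \eqref{etheta} gives $e(\Theta_N)=\beta+(-n,P)+(\eta,v)$. So it suffices to solve, for some class $\beta'$, the system
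$$(\eta,v)=\beta',\qquad(-n,P)=(m,\kappa)=\beta+\beta',\qquad(4-n,R)=0.$$

If $n\equiv3\pmod8$, then $\eta=1$ and we take $\beta'=0$. If $n\equiv7\pmod8$, then $\eta=-1$, and $n,m,n-4$ are pairwise coprime non-squares. So there is an odd prime $p_0$ modulo which $-1$, $-n$ and $m$ are non-residues and $4-n$ is a nonzero residue. We then take $\beta'=(-1,p_0)$, which is nonzero exactly at $2$ and $p_0$. In both cases $\beta+\beta'$ vanishes at $2$. The system has the following local solutions.
\begin{itemize}
\item At $2$, take $v=-4^j$ with $j$ large.
\item At $p_0$, if it occurs, take $v=1/p_0$. Then $v,P,R,\kappa$ all have valuation $-1$.
\item At an odd prime $p$ where $\beta\ne0$, we have $p\mid m$, and $-n\equiv-2$ is a non-residue. Take $v\equiv1/2\pmod p$ with $\ord_pP=1$. Then $\kappa\sim2m$, so $(m,\kappa)=\beta$. Also $v$, $R$ and $4-n$ are units.
\item At every other place, including the real one, take for $v$ a small nonzero square.
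\end{itemize}
By (B) there is a rational solution in $\left]0,1/n\right[$. This proves assertion~3 for all odd $n$.

\subsection{Exceptional degrees}

Let $n=2N\equiv2\pmod{16}$ and take family~II. The odd inertia generators of $f$ lie above the rational points $\infty$ and $-2\rho^N$. Adjoining the square root of the discriminant to $\QQ(t)$ therefore gives a rational function field $F$. Over $F$ we get a realization of $\An$ with five branch points: a rational one above $\infty$, two above $\lambda$ and two above $2\rho^N$. Its fibers above $J$ are totally real.

Embed $F$ in $\RR$ by sending $t$ to a transcendental point of $J$, and put $d=4\rho^n-t^2$. By Lemma~\ref{theta}, the generic trace form is $\Theta_{N-1}\perp\fq v$. As $8\mid N-1$, formula \eqref{etheta} shows that its invariant is
$$(2m,2v)+(Rv,-d).$$
Take $v=1/(r^2+m-2)$ with $|r|>2$. Then $0<v<1/n$ and $R=r^2v$, so the second term vanishes. The first vanishes if $r^2+m-2=2x^2-my^2$ for some rational $x,y$.

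The form $\fq{1,m-2,-2,m}$ is indefinite, and it has at least three unit entries at every odd prime. Over $\QQ_2$ it contains the isotropic form $\fq{1,-2,-2}$, because $16\mid m$. By the Hasse--Minkowski theorem it is isotropic over $\QQ$. Its rational zeros are then dense in its real zeros, so a suitable $r$ exists. Lemma~\ref{lift} completes the proof of Theorem~\ref{main}.

\section{Explicit computation}

Let $D_j=z^j+z^{*j}$ be the Dickson polynomials, given by $D_0=2$, $D_1=u$ and $D_{j+1}=uD_j-\rho D_{j-1}$. In family~II,
$$\varphi_N=D_N+2\rho D_{N-1}+\kappa\rho^2D_{N-2}.$$

\begin{prop}
Let $n=2N\ge6$. Then $v$ generates the function field over $\QQ$ of the Hurwitz curve of $\Sn$-covers of type \eqref{type}. Place the branch points of types $2^N$, $3$ and $(n-2)$ at $0$, $1$ and $\infty$. The universal cover and its fourth branch point are then
$$u\longmapsto\frac{H(u_0)\,\varphi_N(u)^2}{\varphi_N(u_0)^2\,H(u)}\qquad\text{and}\qquad\frac{4\rho^NH(u_0)}{\varphi_N(u_0)^2}.$$
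\end{prop}
\begin{proof}
By Proposition~\ref{ram} and \eqref{pell}, this cover has the required type and group for infinitely many $v$, hence generically. We obtain a rational map over $\QQ$ from the $v$-line to the Hurwitz curve, which is irreducible by \cite{HR}.

The cover determines $u$ up to a scalar: $u=\infty$ is its multiple pole, and $u=0$ is the midpoint of the two unramified points above the fourth branch point. It therefore determines the ratio of $u_0$ to the midpoint of the two simple poles. This ratio is
$$\frac{m-(m^2-2)v}{m(1-mv)},$$
which determines $v$. So the map is birational.
\end{proof}

\section{Numerical results}

Let $C_j$ be the Chebyshev polynomials, defined by $C_j(\cos x)=\cos jx$. Family~I with $\rho=1/4$ and $t=2^{1-n}T$ gives the polynomial
$$4C_n(X)+4C_{n-1}(X)+C_{n-2}(X)-T\,(4X+5).$$
For every $n\ge4$, its splitting field is a regular $\Sn$-extension of $\QQ(T)$ with four rational branch points. All its roots are real when $-1<T<1$.

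For $n=6$, the parameter used in the numerical section of \cite{HR} is $T=8(3v-1)/(4-9v)$. For instance, take $v=1/3$ and $u=12(2-X)/13$. Then $\varphi_3$, $H$ and $u^2-4\rho$ are proportional to
$$X^3+\tfrac{15}2X+16,\qquad X^2+\tfrac43,\qquad X^2-4X+17,$$
and the fourth branch point is $-169/343$. These agree with the formulas of \cite{HR} at $T=0$.

\end{document}
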